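\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\ga}{\mathsf a}
\newcommand{\gb}{\mathsf b}
\newcommand{\sfd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\tr}{tr}

\title{A sharp comparison of intrinsic and extrinsic flatness for arbitrary sets in the Euclidean space}
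\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$-dimensional flatness of a set $S\subset\R^d$ can be measured by the Reifenberg numbers $\alpha(x,r)$ or by their Gromov--Hausdorff counterparts $\ga(x,r)$. Violo proved that, for Reifenberg flat sets, dyadic sums of $\ga^\lambda$ are controlled by dyadic sums of $\alpha^{2\lambda}$.

We prove a pointwise and two-sided comparison, valid for every set: up to a change of radius, $\ga(x,r)$ is comparable to the supremum of $(s/r)\,\alpha(y,s)^2$ over the smaller balls $B_s(y)$ centred in $S\cap B_r(x)$. The constant is absolute in one direction. In the other it has order $\log^2 n$, which is optimal. It follows that Violo's inequality holds with no flatness assumption, with constants independent of the dimensions, and with any gauge function in place of the powers.

For the Jones numbers we obtain the same comparison under a thickness assumption, which cannot be dropped.
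\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $1\le n<d$ be integers and let $S\subset\R^d$. We write $B_r(x)$ for open balls of $\R^d$ and $\BB_r$ for the open ball of radius $r$ centred at the origin of $\R^n$. The flatness of $S$ at a point $x\in S$ and a scale $r>0$ can be quantified extrinsically or intrinsically, by
\[
\alpha(x,r)\coloneqq \frac1r\inf_\Gamma \sfd_H\big(S\cap B_r(x),\Gamma\cap B_r(x)\big),\qquad
\ga(x,r)\coloneqq \frac1r\,\sfd_{GH}\big(S\cap B_r(x),\BB_r\big).
\]
Here $\Gamma$ ranges over the affine $n$-planes through $x$, and $\sfd_H$, $\sfd_{GH}$ are the Hausdorff and Gromov--Hausdorff distances.

One always has $\ga\le\alpha\le1$, but neither number determines the other. A line bent by a small angle $h$ has $\alpha\approx h$ and $\ga\approx h^2$ at the corner. A line with a gap of length $h$ has $\alpha\approx\ga\approx h$ at unit scale. David and Toro \cite{DT} observed that $\ga$ should nevertheless be thought of as $\alpha^2$, and Violo \cite{V} turned this into a theorem. Fix $\kappa\in(0,1/2)$ and put
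\begin{equation}\label{eq:ai}
\alpha_i\coloneqq\sup_{x\in S\cap B_1(0)}\alpha(x,2^{-i}),\qquad
\ga_i\coloneqq\sup_{x\in S\cap B_{1-\kappa}(0)}\ga(x,2^{-i}).
\end{equation}
The main theorem of \cite{V} asserts that, for a small $\delta(n)>0$ and for $2^{-\bar i}<\kappa$, $\lambda>0$,
\begin{equation}\label{eq:violo}
\sup_{i\ge\bar i-2}\alpha_i\le\delta(n)\quad\Longrightarrow\quad
\sum_{i\ge\bar i}\ga_i^\lambda\le C(n,\lambda)\sum_{i\ge\bar i-2}\alpha_i^{2\lambda}.
\end{equation}

Our purpose is to determine the size of each number $\ga(x,r)$, for any set. A gap of length $h$ has $\alpha\approx1$ at its own scale. This suggests letting each small ball contribute in proportion to its radius, so we define $\alpha_*\geq0$ by
\[
\alpha_*(x,r)^2\coloneqq\sup\big\{2^{-j}\alpha(y,2^{-j}r)^2\ :\ y\in S\cap B_r(x),\ j\in\mathbb Z,\ j\ge-1\big\}.
\]

\begin{theoremx}\label{thm:A}
There is an absolute constant $C$ such that, for every $S\subset\R^d$, $x\in S$ and $r>0$,
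\begin{equation}\label{eq:A}
\frac1{1000}\,\ga(x,r)\ \le\ \alpha_*(x,r)^2\ \le\ C\log^2(2n)\,\ga(x,3r).
\end{equation}
The order of growth $\log^2(2n)$ is optimal.
\end{theoremx}

The radius is enlarged on the right because $\alpha_*(x,r)$ involves points of $B_{3r}(x)$. The first inequality removes from \eqref{eq:violo} both the hypothesis and the dependence on $n$, and it allows any gauge.

\begin{cor}\label{cor:dini}
Let $S\subset\R^d$ be arbitrary, $2^{-\bar i}\le\kappa$ and $c=1/32000$. For every continuous nondecreasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$,
\[
\sum_{i\ge\bar i}\Phi(c\,\ga_i)\le2\sum_{i\ge\bar i-1}\Phi(\alpha_i^2).
\]
In particular $\sum_{i\ge\bar i}\ga_i^\lambda\le2c^{-\lambda}\sum_{i\ge\bar i-1}\alpha_i^{2\lambda}$ for all $\lambda>0$.
\end{cor}

Theorem \ref{thm:A} also applies to sums over locations, as in travelling salesman theorems. Here there is a threshold for the exponents. Let $N_i$ be a maximal $2^{-i}$-separated subset of $S$.

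\begin{cor}\label{cor:carleson}
Let $\lambda,\sigma>0$. There is a constant $C=C(d,\lambda,\sigma)$ such that
\[
\sum_{i\ge0}\ \sum_{x\in N_i\cap B_1(0)}\ga(x,2^{1-i})^\lambda\,2^{-i\sigma}\le C\sum_{i\ge-2}\ \sum_{x\in N_i\cap B_7(0)}\alpha(x,2^{1-i})^{2\lambda}\,2^{-i\sigma}
\]
for all $S\subset\R^d$ if and only if $\lambda>\sigma$.
\end{cor}

\bigskip
\begin{center}{\bf The Jones numbers}\end{center}

The distortion of a map $f$ is $\dis f\coloneqq\sup_{y,z}\big||f(y)-f(z)|-|y-z|\big|$. The one-sided versions of $\alpha$ and $\ga$ are
\[
\beta(x,r)\coloneqq\frac1r\inf_\Gamma\sup_{z\in S\cap B_r(x)}\sfd(z,\Gamma),\qquad
\gb(x,r)\coloneqq\frac1r\inf\{\dis f\ :\ f:S\cap B_r(x)\to\BB_r\},
\]
with $\Gamma$ as before. We define $\beta_i,\gb_i,\beta_*$ in the same way as $\alpha_i,\ga_i,\alpha_*$. In \cite[Theorem B]{V} the conclusion of \eqref{eq:violo} is proved for $\gb_i$ and $\beta_i$, still assuming that the $\alpha_i$ are small. What matters is only that $S$ stays away from planes of dimension $n-1$. This is measured by the \emph{thickness}
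\[
\omega(x,r)\coloneqq\frac1r\inf_L\sup_{z\in S\cap B_r(x)}\sfd(z-x,L),
\]
where $L$ ranges over the linear subspaces of dimension $n-1$.

\begin{theoremx}\label{thm:B}
Let $S\subset\R^d$, $x\in S$, $r>0$ and $\eta\in(0,1]$. If $\omega(y,2^{-j}r)\ge\eta$ for all $y\in S\cap B_r(x)$ and all integers $j\ge0$, then
\begin{equation}\label{eq:B1}
\gb(x,r)\le400\,\eta^{-1}\beta_*(x,r)^2.
\end{equation}
With no assumption on $S$,
\begin{equation}\label{eq:B2}
\beta_*(x,r)^2\le108\sqrt n\;\gb(x,3r).
\end{equation}
The order $\eta^{-1}$ in \eqref{eq:B1} is optimal, already for $n=1$, and so is the order $\sqrt n$ in \eqref{eq:B2}.
\end{theoremx}

\begin{cor}\label{cor:diniB}
Let $\bar i,c,\Phi$ be as in Corollary \ref{cor:dini}. If $\omega(y,2^{-i})\ge\eta>0$ for all $y\in S\cap B_1(0)$ and $i\ge\bar i$, then
\[
\sum_{i\ge\bar i}\Phi(c\,\eta\,\gb_i)\le2\sum_{i\ge\bar i-1}\Phi(\beta_i^2).
\]
\end{cor}

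Since $\omega\ge1-\alpha$ (Lemma \ref{lem:thick}), Reifenberg flat sets are thick. By a covering argument, so are Ahlfors regular sets of dimension larger than $n-1$, at scales below their diameter. Some assumption is needed: Example \ref{ex:nothick} is a compact set with $\sum\beta_i^2<\infty$ and $\sum\gb_i=\infty$.

\bigskip
\begin{center}{\bf Motivations and earlier work}\end{center}

The condition $\sum\alpha_i^2<\delta$ is the hypothesis of Toro's biLipschitz Reifenberg theorem \cite{T}. The condition $\sum\ga_i<\delta$ plays the same role in the biLipschitz form of the metric Reifenberg theorem of Cheeger and Colding \cite{CC}; see the discussion in \cite{V}. By Corollary \ref{cor:dini}, the first condition implies the second with a loss that is independent of the dimensions.

The closest earlier result is \cite[Theorem 3.1]{V}. It bounds $\ga(x,2^{-i})$ from above by a weighted supremum over smaller scales, under the smallness assumption in \eqref{eq:violo} and with a constant depending on $n$. For our upper bounds we keep its strategy: we project onto one plane, use Pythagoras' theorem, and aim slightly inside the ball to prove almost surjectivity. The gain comes from a dimension-free tilting estimate that needs no smallness, and from the fact that $\alpha_*$ itself forces flatness at all the scales that matter. F\"assler and Violo \cite{FV} compare $L^p$-averaged coefficients, $p<\infty$, on Ahlfors regular sets. Their results do not cover the supremum-based numbers studied here.

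In the opposite direction, $\alpha^2\le C(n)\ga$ is \cite[Proposition 4.1]{V}. Both this and $\beta^2\le C(n)\gb$ also follow from \cite[Theorem 2.2]{ATV}. Our contribution there is the optimal order of the constants. For almost isometries of the ball into $\R^n$ itself, logarithmic bounds are due to Kalton \cite{K}; see also Vestfrid \cite{Ve}. The proof of Proposition \ref{prop:linear} combines known ideas: the dyadic estimate of Enflo, Lindenstrauss and Pisier \cite{ELP}, a Gaussian argument in the spirit of Maurey's extension theorem \cite{Mau}, and a dimension-free Helly argument as in \cite{ABMT}. The product of spirals in Example \ref{ex:spiral} is essentially that of Matou\v skov\'a \cite{M}. The point for us is that its distortion on $\R^n\subset\mathbb C^n$ is quadratic in the winding rate. Thickness conditions are classical in this area, see \cite{Va}.

\section{Preliminary results}

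We use the formula $\sfd_{GH}(X,Y)=\frac12\inf\dis\mathcal R$, where $\mathcal R\subset X\times Y$ ranges over correspondences and $\dis\mathcal R$ is the supremum of $|\sfd(x,x')-\sfd(y,y')|$ over $(x,y),(x',y')\in\mathcal R$ \cite[Theorem 7.3.25]{BBI}. It has two consequences.
\begin{itemize}
\item If $f:X\to Y$ has $\rho$-dense image, then
\begin{equation}\label{eq:gh}
\sfd_{GH}(X,Y)\le\tfrac12\dis f+\rho.
\end{equation}
\item If $\mathcal R$ is a correspondence between $S\cap B_r(x)$ and $\BB_r$ with $\dis\mathcal R<\delta$, then
\begin{equation}\label{eq:centre}
(x,p_0)\in\mathcal R\ \Longrightarrow\ |p_0|\le\delta,
\end{equation}
because $|q-p_0|<r+\delta$ for all $q\in\BB_r$.
\end{itemize}

\begin{lemma}[Passing to smaller balls]\label{lem:mono}
If $x,y\in S$ and $|y-x|+s\le r$, then
\[
s\beta(y,s)\le2r\beta(x,r),\qquad s\alpha(y,s)\le4r\alpha(x,r),\qquad s\,\ga(y,s)\le5r\,\ga(x,r).
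\]
\end{lemma}
\begin{proof}
Let $\Gamma\ni x$ be a plane with $\sfd(z,\Gamma)<\delta$ for all $z\in S\cap B_r(x)$, and let $\Gamma'$ be the parallel plane through $y$. Each $z\in S\cap B_s(y)$ is within $2\delta$ of its projection on $\Gamma'$, which lies in $B_s(y)$. This gives the first inequality.

Suppose also that $\sfd_H(S\cap B_r(x),\Gamma\cap B_r(x))<\delta$, and let $p\in\Gamma'\cap B_s(y)$ with $|p-y|>2\delta$. Move $p$ by $2\delta$ towards $y$ and project on $\Gamma$. The resulting point lies in $B_{s-\delta}(y)$, so it is at distance less than $\delta$ from some $z\in S\cap B_s(y)$, and $|z-p|\le4\delta$. The remaining points $p$ are within $2\delta$ of $y$. This gives the second inequality.

For the third, let $\mathcal R$ be a correspondence between $S\cap B_r(x)$ and $\BB_r$ with $\dis\mathcal R<\delta$. It suffices to show $s\,\ga(y,s)\le5\delta/2$. As $\ga\le1$, we may assume $s>2\delta$. Take $(y,p)\in\mathcal R$. By \eqref{eq:centre}, $|p|\le r-s+2\delta$. Relate $z\in S\cap B_s(y)$ to $q\in p+\BB_s$ if $(z,q')\in\mathcal R$ for some $q'$ with $|q-q'|\le2\delta$. This relation has distortion at most $5\delta$. Every $z$ has a partner, since $(z,q')\in\mathcal R$ implies $|q'-p|<s+\delta$. Every $q$ has a partner too: it is within $2\delta$ of some $q'\in p+\BB_{s-2\delta}\subset\BB_r$, and $(z,q')\in\mathcal R$ implies $|z-y|<s$.
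\end{proof}

\begin{lemma}\label{lem:thick}
For $y\in S$ and $s>0$ we have $\omega(y,s)\ge1-\alpha(y,s)$.
\end{lemma}
\begin{proof}
Let $y+V$ be an $n$-plane with $\sfd_H(S\cap B_s(y),(y+V)\cap B_s(y))<\delta$, and let $\dim L=n-1$. There is a unit vector $v\in V\cap L^\perp$. For $0<t<s$ choose $z\in S\cap B_s(y)$ with $|z-y-tv|<\delta$. Then $\sfd(z-y,L)\ge\langle z-y,v\rangle>t-\delta$.
\end{proof}

For a linear subspace $V$ let $P_V$ and $Q_V$ be the orthogonal projections on $V$ and $V^\perp$. For $n$-dimensional subspaces put
\[
\theta(V,W)\coloneqq\max\{|Q_Wv|:v\in V,\ |v|=1\}\le1.
\]
Splitting $u=P_Vu+Q_Vu$ shows that $\theta(U,W)\le\theta(U,V)+\theta(V,W)$.

\begin{lemma}[Tilting estimate]\label{lem:tilt}
Let $y\in S$, $s>0$, and let $V,W$ be $n$-dimensional subspaces such that $|Q_V(z-y)|\le\delta$ and $|Q_W(z-y)|\le\delta'$ for all $z\in S\cap B_s(y)$. Then
\[
\theta(V,W)\,s\,\omega(y,s)\le2\delta+\delta'.
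\]
\end{lemma}
\begin{proof}
The quadratic form $|Q_Wu|^2$ on $V$ has largest eigenvalue $\theta^2=\theta(V,W)^2$. If $v$ is a corresponding unit eigenvector, then $|Q_Wu|\ge\theta|\langle u,v\rangle|$ for $u\in V$. Put $L=V\cap v^\perp$. For $z\in S\cap B_s(y)$ and $u=P_V(z-y)$ we have $|Q_Wu|\le\delta+\delta'$ and $\sfd(z-y,L)\le\delta+|\langle u,v\rangle|$. Hence $\theta\,\sfd(z-y,L)\le2\delta+\delta'$, and we take the supremum over $z$.
\end{proof}

The last two lemmas serve for the converse inequalities.

\begin{lemma}\label{lem:gram}
Let $E$ be a subset of the unit ball of a Euclidean space with $0\in E$. Let $f$ map $E$ to another Euclidean space, with $f(0)=0$ and $\dis f\le\delta\le3$. Then
\[
|\langle f(p),f(q)\rangle-\langle p,q\rangle|\le11\delta\qquad\text{for all }p,q\in E.
\]
\end{lemma}
\begin{proof}
Squared distances change by at most $\delta(4+\delta)\le7\delta$, and $2\langle p,q\rangle=|p|^2+|q|^2-|p-q|^2$.
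\end{proof}

\begin{lemma}\label{lem:minimax}
Let $w_1,\dots,w_m\in\R^n$, $z_1,\dots,z_m\in\R^d$ and $R>0$. Suppose that for every probability vector $\mu\in\R^m$ there is a linear $T:\R^n\to\R^d$ with $\sum\mu_i|z_i-Tw_i|^2<R^2$. Then there is a linear $T$ with $|z_i-Tw_i|<R$ for all $i$.
\end{lemma}
\begin{proof}
Let $K$ be the set of $t\in\R^m$ such that, for some $T$, $t_i\ge|z_i-Tw_i|^2$ for all $i$. It is convex. If it missed the open convex set $(-\infty,R^2)^m$, a separating hyperplane would give a probability vector $\mu$ with $\sum\mu_it_i\ge R^2$ on $K$, against the assumption.
\end{proof}

\section{Proof of the upper bounds: $\ga\lesssim\alpha_*^2$ and $\gb\lesssim\beta_*^2$}

We first derive the corollaries from the upper bounds in Theorems \ref{thm:A} and \ref{thm:B}.

\begin{proof}[Proof of Corollaries \ref{cor:dini} and \ref{cor:diniB}]
Fix $t\ge0$ and let
\[
J=\{i\ge\bar i:c\,\ga_i>t\},\qquad G=\{l\ge\bar i-1:\alpha_l^2>t\}.
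\]
We claim that $\#J\le2\,\#G$. Let $i\in J$. Since $2^{-i}\le\kappa$, Theorem \ref{thm:A} gives $\ga_i\le1000\sup_{k\ge i-1}2^{i-k}\alpha_k^2$. So there is $k=i-1+j$, with $j\ge0$, such that $\alpha_k^2>16\cdot2^jt$. By Lemma \ref{lem:mono}, for $k-j/2\le l\le k$ we have
\[
\alpha_l^2\ge\tfrac1{16}4^{l-k}\alpha_k^2>t.
\]
Thus at least half of the $j+1$ integers in $I_i\coloneqq[i-1,k]$ belong to $G$.

Select $I_i$ for the least $i\in J$, then for the least $i\in J$ such that $i-1$ is not yet covered, and so on. The selected intervals are disjoint and cover $J-1$, which proves the claim.

For $u>0$ the set $\{\Phi>u\}$ is empty or of the form $(t,\infty)$ with $t\ge0$. Therefore
\[
\#\{i\ge\bar i:\Phi(c\,\ga_i)>u\}\le2\,\#\{l\ge\bar i-1:\Phi(\alpha_l^2)>u\}.
\]
Integration in $u$ gives Corollary \ref{cor:dini}. The same argument applies to $\eta\gb_i$ and $\beta_i$, by \eqref{eq:B1}.
\end{proof}

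\begin{proof}[Proof of Corollary \ref{cor:carleson} for $\lambda>\sigma$]
For $y\in S$ there is $y'\in N_l$ with $|y-y'|<2^{-l}$, and $\alpha(y,2^{-l})\le8\alpha(y',2^{1-l})$ by Lemma \ref{lem:mono}. So Theorem \ref{thm:A} gives, for $x\in N_i$,
\[
\ga(x,2^{1-i})^\lambda\le C(\lambda)\sum_{l\ge i-2}2^{(i-l)\lambda}\sum_{y'\in N_l,\ |y'-x|<6\cdot2^{-i}}\alpha(y',2^{1-l})^{2\lambda}.
\]
For given $i$, each $y'$ appears for at most $13^d$ points $x\in N_i$. Multiply by $2^{-i\sigma}$, sum over $i\geq0$ and $x\in N_i\cap B_1(0)$, and use $\sum_{i\le l+2}2^{(i-l)\lambda-i\sigma}=C(\lambda,\sigma)2^{-l\sigma}$.
\end{proof}

The failure for $\lambda\le\sigma$ is Example \ref{ex:carleson}. We turn to the upper bounds themselves, which both rest on the following statement. We call \emph{dyadic} the numbers $2^{-j}$, $j\in\mathbb Z$.

\begin{prop}\label{prop:proj}
Let $0\in S$, $\eps>0$ and $\eta\in(0,1]$. Suppose that for every $y\in S\cap B_1(0)$ and every dyadic $s\le2$ we are given an $n$-dimensional subspace $V_{y,s}$ with
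\begin{equation}\label{eq:planes}
\sfd(z-y,V_{y,s})\le\sqrt{\eps s}\qquad\text{for all }z\in S\cap B_s(y).
\end{equation}
Suppose also that $\omega(y,s)\ge\eta$ whenever, in addition, $\eps/\eta^2\le s\le1$. Put $V=V_{0,2}$. Then
\begin{equation}\label{eq:tilt}
\theta(V_{y,s},V)\le18\,\eta^{-1}\sqrt{\eps/s}\qquad\text{for $y\in S\cap B_1(0)$ and dyadic }s\in[\eps/\eta^2,1],
\end{equation}
and the restriction of $P_V$ to $S\cap B_1(0)$ has distortion at most $400\,\eps/\eta$.
\end{prop}
\begin{proof}
Write $P=P_V$, $Q=Q_V$, and let $y,s$ be as in \eqref{eq:tilt}. For dyadic $t\in[s,1/2]$, Lemma \ref{lem:tilt} gives
\[
\theta(V_{y,t},V_{y,2t})\le(2+\sqrt2)\,\eta^{-1}\sqrt{\eps/t}.
\]
Since $B_1(y)\subset B_2(0)$, we have $|Q(z-y)|\le2\sqrt{2\eps}$ for $z\in S\cap B_1(y)$. The same lemma then gives $\theta(V_{y,1},V)\le(2+2\sqrt2)\eta^{-1}\sqrt\eps$. Summing these bounds and using $5/(1-2^{-1/2})<18$ we get \eqref{eq:tilt}.

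Now let $y,z\in S\cap B_1(0)$ and $\ell=|y-z|>0$. We claim that
\begin{equation}\label{eq:holder}
|Q(z-y)|\le20\sqrt{\eps\ell/\eta}.
\end{equation}
If $\ell\le\eps/\eta$ this follows from $|Q(z-y)|\le\ell$. If $\ell\ge\eta$ it follows from $|Q(z-y)|\le2\sqrt{2\eps}$. In the remaining case take the dyadic $s$ with $\ell/\eta<s\le2\ell/\eta$. Then $\eps/\eta^2<s\le1$ and $z\in B_s(y)$. By \eqref{eq:planes} and \eqref{eq:tilt},
\[
|Q(z-y)|\le\sqrt{\eps s}+\ell\,\theta(V_{y,s},V)\le(\sqrt2+18)\sqrt{\eps\ell/\eta}.
\]
This proves \eqref{eq:holder}. Finally, by Pythagoras' theorem,
\[
0\le\ell-|P(z-y)|=\frac{|Q(z-y)|^2}{\ell+|P(z-y)|}\le400\,\eps/\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:B1}]
We may assume $x=0$ and $r=1$. For any $\eps>\beta_*(0,1)^2$ there are subspaces satisfying \eqref{eq:planes}. The projection $P_V$ maps $S\cap B_1(0)$ into $V\cap B_1(0)$, so $\gb(0,1)\le400\,\eps/\eta$ by Proposition \ref{prop:proj}.
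\end{proof}

\begin{proof}[Proof of the first inequality in \eqref{eq:A}]
Assume $x=0$, $r=1$, and let $\eps>\alpha_*(0,1)^2$. For $y\in S\cap B_1(0)$ and dyadic $s\le2$ choose $V_{y,s}$ with
\begin{equation}\label{eq:bilateral}
\sfd_H\big(S\cap B_s(y),(y+V_{y,s})\cap B_s(y)\big)<\sqrt{\eps s}.
\end{equation}
If $s\ge4\eps$, then $\alpha(y,s)<1/2$, hence $\omega(y,s)\ge1/2$ by Lemma \ref{lem:thick}. So Proposition \ref{prop:proj} applies with $\eta=1/2$. With $V=V_{0,2}$, the map $P=P_V:S\cap B_1(0)\to V\cap B_1(0)$ has distortion at most $800\eps$. By \eqref{eq:gh} it remains to show that
\[
\rho\coloneqq\sup_{p\in V\cap B_1(0)}\sfd\big(p,P(S\cap B_1(0))\big)\le600\eps.
\]

We start with the rough bound $\rho\le2\sqrt{2\eps}$. Let $p\in V\cap B_1(0)$ with $|p|>\sqrt{2\eps}$; the other points are close enough to $0\in S$. Move $p$ by $\sqrt{2\eps}$ towards $0$. By \eqref{eq:bilateral} for $(y,s)=(0,2)$, the new point is at distance less than $\sqrt{2\eps}$ from some $z\in S$. Then $z\in B_1(0)$ and $|Pz-p|\le2\sqrt{2\eps}$.

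Suppose now that $\rho>600\eps$. From $\rho^2\le8\eps$ we get $\rho<1/8$. Take the dyadic $s\in[4\rho,8\rho)$, so that $4\eps\le s\le1$. Let $p\in V\cap B_1(0)$ be arbitrary and put $q=(1-\rho/2)p$. Choose $y\in S\cap B_1(0)$ with $|Py-q|<2\rho$. By \eqref{eq:tilt},
\[
\theta(V_{y,s},V)^2\le36^2\eps/s\le324\,\eps/\rho<3/4.
\]
Hence $|Pv|\ge|v|/2$ for $v\in V_{y,s}$, and $P:V_{y,s}\to V$ is a bijection. Let $v\in V_{y,s}$ solve $Pv=q-Py$. Then $|v|<4\rho\le s$, so \eqref{eq:bilateral} provides $z\in S\cap B_s(y)$ with
\[
|Pz-q|\le|z-y-v|<\sqrt{\eps s}\le\sqrt{8\eps\rho}<\rho/4.
\]
In particular $|Pz|<1-\rho/4$. Moreover $z\in S\cap B_2(0)$, so $|Q_Vz|^2\le2\eps<\rho/4$. It follows that $|z|^2<(1-\rho/4)^2+\rho/4<1$. Thus $z\in S\cap B_1(0)$ and $|Pz-p|\le3\rho/4$. As $p$ was arbitrary, $\rho\le3\rho/4$, a contradiction.
\end{proof}

\section{Converse inequalities: $\alpha_*^2\lesssim\ga$ and $\beta_*^2\lesssim\gb$}

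In this section $C$ denotes absolute constants, and $\|\cdot\|$ is the Hilbert--Schmidt norm.

\begin{prop}\label{prop:linear}
Let $f:\BB_1\to\R^d$ satisfy $f(0)=0$ and $\dis f\le\delta$, where $0<\delta\le1$. Then there is a linear map $T:\R^n\to\R^d$ with $|f-T|\le C\log(2n)\sqrt\delta$ on $\BB_1$.
\end{prop}
\begin{proof}
Choose a Borel map $\pi:\BB_1\to\BB_1$ with finite range, $\pi(0)=0$ and $|\pi(p)-p|\le\delta$. Then $|f\circ\pi-f|\le2\delta$ and $\dis(f\circ\pi)\le3\delta$. Replacing $f$ by $f\circ\pi$, we may assume that $f$ is Borel and $\dis f\le3\delta$. Put $\zeta=\sqrt{33\delta}$.

\smallskip\noindent{\bf Step 1: an almost additive map.}
Expanding the square and using Lemma \ref{lem:gram}, we see that for $p_i\in\BB_1$ and $c_i\in\R$,
\begin{equation}\label{eq:relations}
\sum c_ip_i=0\quad\Longrightarrow\quad\Big|\sum c_if(p_i)\Big|\le\zeta\sum|c_i|.
\end{equation}
Define $F:\R^n\to\R^d$ by $F(0)=0$ and
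\[
F(p)=|p|\Big(f\Big(\frac p{2|p|}\Big)-f\Big(-\frac p{2|p|}\Big)\Big).
\]
Then $F(tp)=tF(p)$ for all $t\in\R$. By \eqref{eq:relations}, $|F-f|\le3\zeta$ on $\BB_1$ and
\begin{equation}\label{eq:quasi}
|F(p+q)-F(p)-F(q)|\le4\zeta(|p|+|q|)\qquad\text{for all }p,q\in\R^n.
\end{equation}

\smallskip\noindent{\bf Step 2: linear approximation at $2n$ points.}
Let $k=\lceil\log_2(2n)\rceil$ and $x_1,\dots,x_{2^k}\in\R^n$. Let $g_i$ be independent standard Gaussian variables and put
\[
X=\sum g_ix_i,\qquad Y=\sum g_iF(x_i),\qquad X_I=\sum_{i\in I}g_ix_i.
\]
Let $\mathcal I_l$ be the partition of $\{1,\dots,2^k\}$ into consecutive blocks of length $2^l$. For a block $I$ with halves $I',I''$ put $D_I=F(X_I)-F(X_{I'})-F(X_{I''})$. Since $F(g_ix_i)=g_iF(x_i)$, telescoping gives
\[
F(X)-Y=\sum_{l=1}^k\sum_{I\in\mathcal I_l}D_I.
\]
For fixed $l$ the $D_I$ are independent, and they have mean zero because $F$ is odd. By \eqref{eq:quasi}, $\E|D_I|^2\le32\zeta^2\sum_{i\in I}|x_i|^2$. The triangle inequality in $L^2$ over the $k$ levels yields
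\[
\E|F(X)-Y|^2\le32\zeta^2k^2\sum|x_i|^2.
\]
The pair $(X,Y)$ is centred and jointly Gaussian, so $\E[Y\,|\,X]=TX$ for a linear map $T$. The conditional expectation is the best $L^2$ approximation of $Y$ by a function of $X$. Therefore
\[
\sum|F(x_i)-Tx_i|^2=\E|Y-TX|^2\le\E|Y-F(X)|^2\le32\zeta^2k^2\sum|x_i|^2.
\]
Put $R=6\zeta k$. Apply the last inequality to $x_i=\sqrt{\mu_i}\,u_i$, with unit vectors $u_i$ and a probability vector $\mu$, and use Lemma \ref{lem:minimax}. We find that for every set $U$ of at most $2n$ unit vectors the closed convex set
\[
K(U)\coloneqq\{T\text{ linear}:|F(u)-Tu|\le R\text{ for all }u\in U\}
\]
is nonempty.

\smallskip\noindent{\bf Step 3: from $2n$ points to the whole sphere.}
Let $U_0=\{e_1,\dots,e_n\}$ be the standard basis and define $T_0\in K(U_0)$ by $T_0e_i=F(e_i)$. Suppose that $U_l$ and $T_l$ are defined for some $l<n$, and that $|F(u)-T_lu|>2R$ for some unit vector $u$. We then set $U_{l+1}=U_l\cup\{u\}$ and let $T_{l+1}$ be the point of $K(U_{l+1})$ nearest to $T_0$ in the norm $\|\cdot\|$.

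We have $\|T_{l+1}-T_l\|\ge|T_{l+1}u-T_lu|>R$. Also $T_{l+1}\in K(U_l)$, and $T_l$ is the point of this convex set nearest to $T_0$. Hence
\[
\|T_{l+1}-T_0\|^2\ge\|T_l-T_0\|^2+\|T_{l+1}-T_l\|^2>\|T_l-T_0\|^2+R^2.
\]
If the process reached $T_n$, we would get $\|T_n-T_0\|^2>nR^2$. This is impossible, since $\|T_n-T_0\|^2=\sum_i|T_ne_i-F(e_i)|^2\le nR^2$. So some $T_l$ satisfies $|F-T_l|\le2R$ on the unit sphere, and by homogeneity on $\BB_1$. Then $|f-T_l|\le3\zeta+12\zeta k$ on $\BB_1$.
\end{proof}

\begin{prop}\label{prop:converseA}
For every $S\subset\R^d$, $x\in S$ and $r>0$ we have $\alpha(x,r)^2\le C\log^2(2n)\,\ga(x,r)$.
\end{prop}
\begin{proof}
Assume $x=0$ and $r=1$. As $\alpha\le1$, we may assume $\ga(0,1)<1/4$. Let $2\ga(0,1)<\delta<1/2$ and take a correspondence between $S\cap B_1(0)$ and $\BB_1$ with distortion less than $\delta$. By \eqref{eq:centre}, after adding the pair $(0,0)$ its distortion is at most $2\delta$. Choosing a partner for each point of $\BB_1$, we obtain $f:\BB_1\to S\cap B_1(0)$ with $f(0)=0$, $\dis f\le2\delta$ and $2\delta$-dense image.

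By Proposition \ref{prop:linear} there are a linear map $T$ and a number $\tau\le C\log(2n)\sqrt\delta$ such that
\[
\sfd_H(S\cap B_1(0),T\BB_1)\le\tau,\qquad\big||Tp|-|p|\big|\le\tau\quad\text{for }p\in\BB_1.
\]
If $\tau<1$, then $\Gamma=T\R^n$ has dimension $n$ and $\Gamma\cap B_{1-\tau}(0)\subset T\BB_1\subset\Gamma\cap B_{1+\tau}(0)$. So $\alpha(0,1)\le2\tau$, which is also true if $\tau\ge1$. Let $\delta\downarrow2\ga(0,1)$.
\end{proof}

\begin{proof}[Proof of the second inequality in \eqref{eq:A}]
Let $y\in S\cap B_r(x)$ and $s\le2r$. By Proposition \ref{prop:converseA} and Lemma \ref{lem:mono},
\[
s\,\alpha(y,s)^2\le C\log^2(2n)\,s\,\ga(y,s)\le15\,C\log^2(2n)\,r\,\ga(x,3r).\qedhere
\]
\end{proof}

Inequality \eqref{eq:B2} follows from the next proposition, applied to the restrictions of a map $S\cap B_{3r}(x)\to\BB_{3r}$.

\begin{prop}\label{prop:converseB}
For every $S\subset\R^d$, $y\in S$, $s>0$ and $f:S\cap B_s(y)\to\R^n$ we have $s\,\beta(y,s)^2\le36\sqrt n\,\dis f$.
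\end{prop}
\begin{proof}
Assume $y=0$, $s=1$ and $f(0)=0$. As $\beta\le1$, we may assume $\dis f<\delta\le1$. Let $z_1,\dots,z_m$ be $\delta$-dense in $S\cap B_1(0)$, let $w_i=f(z_i)$, and let $\mu$ be a probability vector. Denote by $Z$ and $W$ the matrices with columns $\sqrt{\mu_i}z_i$ and $\sqrt{\mu_i}w_i$. By Lemma \ref{lem:gram}, the matrix $M=Z^tZ-W^tW$ satisfies $|M_{ij}|\le11\delta\sqrt{\mu_i\mu_j}$. Thus $|\tr M|\le11\delta$ and $\|M\|\le11\delta$.

Let $\Pi$ be the orthogonal projection of $\R^m$ on the row space of $W$. Then $\|\Pi\|\le\sqrt n$, $W\Pi=W$, and $Z\Pi=TW$ for some $T$. For this $T$,
\[
\sum\mu_i|z_i-Tw_i|^2=\|Z(I-\Pi)\|^2=\tr\big((I-\Pi)M\big)\le11\delta(1+\sqrt n)<25\sqrt n\,\delta.
\]
By Lemma \ref{lem:minimax}, all the $z_i$ are within $5n^{1/4}\sqrt\delta$ of the range of a single linear map on $\R^n$. This range has dimension at most $n$, so $\beta(0,1)\le5n^{1/4}\sqrt\delta+\delta\le6n^{1/4}\sqrt\delta$.
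\end{proof}

\section{Sharpness}

The following examples complete the proofs of the results stated in the introduction.

\begin{example}[The factor $\log^2n$]\label{ex:spiral}
Let $n\ge2$ and $0<\tau\le\pi/\log n$. Define $\gamma:\R\to\mathbb C$ by $\gamma(t)=te^{\ii\tau\log|t|}$ and $\gamma(0)=0$. Put $f(p)=(\gamma(p_1),\dots,\gamma(p_n))$ and $S=f(\R^n)\subset\mathbb C^n=\R^{2n}$. We show that
\[
\ga(0,r)\le\tau^2\quad\text{for all }r>0,\qquad\alpha(0,1)^2\ge\beta(0,1)^2\ge\tfrac1{50}\tau^2\log^2n.
\]
Hence the order $\log^2(2n)$ in Theorem \ref{thm:A} and Proposition \ref{prop:converseA} is optimal, even for arbitrarily small values of $\ga$.

For $s,t\ne0$, the inequality $\sqrt{ab}\,|\log(a/b)|\le|a-b|$, valid for $a,b>0$, gives
\[
\big||\gamma(s)-\gamma(t)|^2-(s-t)^2\big|=2|st|\big(1-\cos(\tau\log|s/t|)\big)\le\tau^2|st|\log^2|s/t|\le\tau^2(s-t)^2.
\]
If $st=0$ the left-hand side vanishes. Summing over the coordinates, we obtain
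\[
\big||f(p)-f(q)|-|p-q|\big|\le\tau^2|p-q|.
\]
Since $|f(p)|=|p|$, the map $f$ sends $\BB_r$ onto $S\cap B_r(0)$, and \eqref{eq:gh} gives $\ga(0,r)\le\tau^2$.

Now let $V$ be an $n$-dimensional real subspace and let $Q=Q_V$. Suppose $|Qz|\le b$ on $S\cap B_1(0)$, and therefore on its closure. Put $\varphi=\frac\tau2\log n\in(0,\pi/2]$. We have $f(e_j)=e_j$, and $f(\xi/\sqrt n)=e^{-\ii\varphi}\xi/\sqrt n$ for $\xi\in\{\pm1\}^n$. Averaging over $\xi$ in the second case, we get
\[
\sum_j|Qe_j|^2\le nb^2,\qquad\sum_j|Q(e^{-\ii\varphi}e_j)|^2\le nb^2.
\]
As $(\sin\varphi)\,\ii e_j=(\cos\varphi)e_j-e^{-\ii\varphi}e_j$, it follows that $\sin^2\varphi\sum_j|Q(\ii e_j)|^2\le4nb^2$. The vectors $e_j,\ii e_j$ form an orthonormal basis of $\R^{2n}$ and $\tr Q=n$. Therefore $n\sin^2\varphi\le5nb^2$. We conclude using $\sin\varphi\ge\pi^{-1}\tau\log n$ and $5\pi^2<50$.
\end{example}

\begin{example}[The factor $\sqrt n$]
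Let $S=\{0,e_1/2,\dots,e_{2n}/2\}\subset\R^{2n}$. For every $n$-dimensional subspace $V$ we have $\sum_j|Q_Ve_j|^2=n$, so $\beta_*(0,1)^2\ge\beta(0,1)^2\ge1/8$.

Let $u_1,\dots,u_{2n}\in\R^n$ be the standard basis followed by the rows of the orthogonal Hartley matrix, whose entries are $n^{-1/2}\big(\cos\frac{2\pi jk}n+\sin\frac{2\pi jk}n\big)$. For $j\ne k$ we have $|\langle u_j,u_k\rangle|\le\sqrt{2/n}$, whence $\big||u_j-u_k|-\sqrt2\big|\le2/\sqrt n$. The map $0\mapsto0$, $e_j/2\mapsto u_j/2$ shows that $\gb(0,3)\le1/(3\sqrt n)$.
\end{example}

In the next two examples $n=1$ and $d=2$. We use the following remark. For $0<h\le1/2$, a right triangle with legs $1/2$ and $h$ has hypotenuse at most $1/2+h^2$. So the sum of any two sides exceeds the third by at least $h/2$. Among three points of $\R$, one distance is the sum of the other two. Hence
\begin{equation}\label{eq:triangle}
\text{every map from the vertices of this triangle to $\R$ has distortion at least $h/6$.}
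\end{equation}

\begin{example}[The factor $\eta^{-1}$]
For $0<h\le1/2$ let
\[
S=\big((-\infty,-\tfrac12]\times\{0\}\big)\cup\big(\{0\}\times[0,h]\big).
\]
Then $\omega(y,s)\ge\eta\coloneqq h/2$ for all $y\in S$ and $s\le1$. We have $\beta(y,s)=0$ for $s\le1/2$, and horizontal lines give $s\beta(y,s)\le h$ for all $s$. So $\beta_*(0,1)^2\le h^2$. By \eqref{eq:triangle},
\[
\gb(0,1)\ge\frac h6\ge\frac1{12}\,\eta^{-1}\beta_*(0,1)^2.
\]
\end{example}

\begin{example}[Thickness cannot be dropped]\label{ex:nothick}
Let $S$ consist of the origin and of the points $(2^{-k},0)$ and $(2^{-k},2^{-k}/k)$, $k\ge1$. Let $i\ge1$ and $y\in S$. If the first coordinate of $y$ exceeds $2^{-i}$, then $S\cap B_{2^{-i}}(y)$ lies on a vertical line. Otherwise it lies in the strip $\R\times[0,2^{-i}/i]$. Hence $\beta_i\le1/i$.

The origin and the two points with $k=i+1$ lie in $B_{2^{-i}}(0)$. After rescaling, \eqref{eq:triangle} gives $\gb_i\ge1/(12(i+1))$. Thus $\sum_{i\ge1}\beta_i^2<\infty$ and $\sum_{i\ge1}\gb_i=\infty$.
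\end{example}

\begin{example}[The threshold in Corollary \ref{cor:carleson}]\label{ex:carleson}
Let $0<\lambda\le\sigma$. For small $h>0$ let $y=he_{n+1}$ and $S=\R^n\cup\{y\}\subset\R^d$. Here constants may depend on $d,\lambda,\sigma$.

We have $\alpha(x,r)=0$ unless $y\in B_r(x)$. Moreover $r\alpha(x,r)\le h$ for $x\in\R^n$, and $r\alpha(y,r)\le4h$ by Lemma \ref{lem:mono}. So the right-hand sum in Corollary \ref{cor:carleson} is at most
\[
C\sum_{i\ge-2}\min(1,2^ih)^{2\lambda}\,2^{-i\sigma}.
\]
This is $O(h^\lambda)$ if $\lambda=\sigma$, and $o(h^\lambda)$ if $\lambda<\sigma$.

On the other hand $S\cap B_h(y)=\{y\}$, so $\ga(y,h)=1$. For $2h\le2^{-i}\le1$ take $x\in N_i$ with $|x|<2^{-i}$. Lemma \ref{lem:mono} gives $\ga(x,2^{1-i})\ge2^ih/10$. So the left-hand sum is at least $C^{-1}h^\lambda\log(1/h)$ if $\lambda=\sigma$, and at least $C^{-1}h^\lambda$ if $\lambda<\sigma$. In both cases the ratio of the two sums is unbounded as $h\to0$.
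\end{example}

\end{document}
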